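\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Non-tangential limits and cross-ratios]{Non-tangential limits via the Schwarz lemma and a cross-ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Contreras, D\'iaz-Madrigal and Gaussier characterized, in terms of hyperbolic sectors of a larger domain, the sequences in a simply connected domain whose preimages under a Riemann map converge non-tangentially. Their proof rests on Gromov's shadowing lemma, a localization result for sectors, and prime ends. We give a self-contained proof which uses only the Schwarz--Pick lemma and one double integral. We also give short proofs of two of their results on the trajectories of semigroups.
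\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many boundary theorems in the unit disc $\D$ are stated in terms of {\sl Stolz regions}, the sets $\{w\in\D: |\sigma-w|<K(1-|w|)\}$ with vertex $\sigma\in\partial\D$ and $K>1$. Convergence to $\sigma$ is called {\sl non-tangential} when it eventually takes place inside one such region. In applications, however, a sequence is often given in a simply connected domain whose Riemann map is unknown.

\medskip

{\bf Question.} Which feature of the domain tells us that the corresponding sequence in $\D$ converges non-tangentially?

\medskip

Bracci, Contreras, D\'iaz-Madrigal and Gaussier found an answer by comparison with a larger domain. Let $U\subsetneq\C$ be a simply connected domain with hyperbolic distance $k_U$. A {\sl geodesic ray} of $U$ is a geodesic $\gamma:[0,+\infty)\to U$ with $k_U(\gamma(0),\gamma(t))\to+\infty$ as $t\to+\infty$. The {\sl hyperbolic sector} of amplitude $R>0$ around $\gamma$ is
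\[
S_U(\gamma,R):=\{z\in U: k_U(z,\gamma(t))<R \text{ for some } t\geq0\}.
\]
Their main result \cite[Theorem 1.1]{BCDG} reads as follows.

\begin{theorem}\label{main}
Let $f$ be a Riemann map from $\D$ onto a simply connected domain $\Delta\subsetneq\C$, and let $\{z_n\}\subset\Delta$ have no accumulation point in $\Delta$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\{f^{-1}(z_n)\}$ converges non-tangentially to some $\sigma\in\partial\D$;
\item[(b)] there are a simply connected domain $U\subsetneq\C$, a geodesic ray $\gamma$ of $U$ and numbers $R>R_0>0$ such that
\[
S_U(\gamma,R)\subset\Delta\subseteq U
\]
and $z_n\in S_U(\gamma,R_0)$ for all large $n$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a short and elementary proof of Theorem \ref{main}.

The substantial implication is (b)$\Rightarrow$(a). In \cite{BCDG}, the authors determine the shape of sectors in a half-plane and compare the hyperbolic distance of a sector with that of the ambient domain, using distortion estimates and the hyperbolic convexity of sectors. This shows that $\gamma$ is a quasi-geodesic of $\Delta$. They then quote Gromov's shadowing lemma, also known as the Morse lemma, and extend it from segments to rays by a normality argument, obtaining a geodesic of $\Delta$ which ends at a prime end and stays close to $\gamma$.

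In constant curvature the shadowing lemma has a well-known direct proof, see \cite[Proposition 5.9.2]{Th} or the recent account in \cite[Section 2]{Sch}. One projects a finite arc onto the geodesic through its end points, bounds its excursions from a tube around that geodesic, and then passes to the limit of these geodesics. In another direction, Zarvalis \cite{Z} replaced Gromov's theory by harmonic measure and prime ends in order to study the angles of convergence. He works under the stronger hypothesis that $\Delta$ contains a horodisc of $U$.

We keep from \cite{BCDG} the idea of looking at the curve $c=f^{-1}\circ\gamma$, and we replace the rest by a computation. Two applications of the Schwarz--Pick lemma give
\begin{equation}\label{key}
\frac{|c'(s)|\,|c'(t)|}{|c(s)-c(t)|^2}\leq\frac{\coth^2R}{\sinh^2(s-t)}.
\end{equation}
Integrating over $t\leq a$ and $s\geq a+1$, we get a bound, independent of $a$, for the cross-ratio of $c(0)$, $c(a)$, $c(a+1)$ and a boundary point $\sigma$. This bound yields at once the convergence to $\sigma$ and the Stolz inequality. No shadowing geodesic is constructed, and we use neither prime ends nor harmonic measure.

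Each of the two tools is classical. Localizing the metric on hyperbolic discs is standard, see the proof of \cite[Theorem 3.3]{BCDG} or \cite[Lemma 3.3]{BR}. The fact that $dz\,dw/(z-w)^2$ integrates to the logarithm of a cross-ratio is familiar from the Liouville measure on the space of geodesics, see \cite{Bon}. We have not found in the literature its use along an interior curve as a substitute for the shadowing lemma.

The note is organized as follows. Section \ref{loc} contains the estimates coming from the Schwarz--Pick lemma. In Section \ref{cross} we bound the cross-ratio and complete the proof of Theorem \ref{main}. Section \ref{traj}, which is not needed for that proof, recovers the results on semigroups stated in \cite[Corollary 1.2 and Proposition 1.3]{BCDG}.

\medskip

{\bf Notations.} We write $\omega=k_\D$ for the distance induced by the metric $|dz|/(1-|z|^2)$, so that $\tanh\omega(z,w)=|z-w|/|1-\overline zw|$. Riemann maps are isometries for the hyperbolic distance and, by the Schwarz--Pick lemma, holomorphic maps do not increase it. Geodesic rays are parameterized by arc length, which does not affect the sectors. Thus a geodesic ray $\gamma$ of $U$ is smooth and satisfies $k_U(\gamma(s),\gamma(t))=|s-t|$ for all $s,t\geq0$.

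\section{Localization of the hyperbolic distance along a geodesic}\label{loc}

We need two elementary formulas, valid for all $z,w\in\D$:
\begin{equation}\label{sinh}
\sinh^2\omega(z,w)=\frac{|z-w|^2}{(1-|z|^2)(1-|w|^2)},
\end{equation}
\begin{equation}\label{eucl}
|z-w|<e^{2\omega(z,w)}(1-|w|).
\end{equation}
The first follows from $|1-\overline zw|^2=|z-w|^2+(1-|z|^2)(1-|w|^2)$. For the second, let $\rho=\tanh\omega(z,w)$. Then $|z-w|=\rho|1-\overline wz|\leq\rho\bigl(2(1-|w|)+|z-w|\bigr)$, and $2\rho/(1-\rho)=e^{2\omega(z,w)}-1$.

\begin{lemma}\label{schwarz}
Let $\Delta,U\subsetneq\C$ be simply connected domains and let $\gamma$ be a geodesic ray of $U$ with $S_U(\gamma,R)\subset\Delta\subseteq U$. Let $f:\D\to\Delta$ be a Riemann map, and set $c:=f^{-1}\circ\gamma$ and $L:=\coth R$. Then, for all $s,t\geq0$,
\begin{enumerate}
\item $\omega(c(s),c(t))\geq|s-t|$;
\item $\tanh\omega(f^{-1}(z),c(t))\leq L\tanh k_U(z,\gamma(t))$ whenever $k_U(z,\gamma(t))<R$;
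\item $|c'(t)|\leq L(1-|c(t)|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Delta\subseteq U$, we have
\[
\omega(c(s),c(t))=k_\Delta(\gamma(s),\gamma(t))\geq k_U(\gamma(s),\gamma(t))=|s-t|.
\]

(2) Let $\psi:\D\to U$ be a Riemann map with $\psi(0)=\gamma(t)$. Then $\zeta\mapsto\psi(\zeta/L)$ maps $\D$ onto the hyperbolic disc of $U$ with center $\gamma(t)$ and radius $R$, which lies in $\Delta$. The point $z$ corresponds to a point $\zeta$ with $|\zeta|=L\tanh k_U(z,\gamma(t))$. Now apply the Schwarz--Pick lemma to the self-map $\zeta\mapsto f^{-1}(\psi(\zeta/L))$ of $\D$.

(3) Take $z=\gamma(s)$ in (2), divide by $|s-t|$ and let $s\to t$.
\end{proof}

\section{Cross-ratios and non-tangential limits}\label{cross}

The next lemma takes the place of the shadowing lemma.

\begin{lemma}\label{ratio}
Let $c:[0,+\infty)\to\D$ be a $C^1$ curve satisfying {\rm(1)} and {\rm(3)} of Lemma \ref{schwarz}. Then there are $\sigma\in\partial\D$ and $C>0$ such that
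\[
|\sigma-c(a)|\leq C\,|c(a+1)-c(a)|\qquad\text{for all } a\geq0.
\]
\end{lemma}

\begin{proof}
By (1), the curve $c$ is injective and $|c(t)|\to1$ as $t\to+\infty$. Choose $T_j\to+\infty$ such that $c(T_j)$ converges to a point $\sigma\in\partial\D$. For $s>t\geq0$, using in turn (3), \eqref{sinh} and (1), we get
\[
\begin{split}
\frac{\partial}{\partial t}\frac{\partial}{\partial s}\log|c(s)-c(t)|
&=\Re\frac{c'(s)\,c'(t)}{(c(s)-c(t))^2}
\leq L^2\,\frac{(1-|c(s)|^2)(1-|c(t)|^2)}{|c(s)-c(t)|^2}\\
&=\frac{L^2}{\sinh^2\omega(c(s),c(t))}\leq\frac{L^2}{\sinh^2(s-t)}.
\end{split}
\]
Integrate over $0\leq t\leq a$, $a+1\leq s\leq T_j$, and let $j\to\infty$. This gives
\[
\begin{split}
\log\frac{|\sigma-c(a)|\;|c(a+1)-c(0)|}{|\sigma-c(0)|\;|c(a+1)-c(a)|}
&\leq L^2\int_{a+1}^{+\infty}\bigl(\coth(s-a)-1\bigr)\,ds\\
&=-L^2\log(1-e^{-2})<L^2.
\end{split}
\]
By (1), the point $c(a+1)$ lies outside the open hyperbolic disc of center $c(0)$ and radius $1$. Hence $|c(a+1)-c(0)|\geq m$ for some $m>0$ independent of $a$. Since $|\sigma-c(0)|\leq2$, we can take $C=2e^{L^2}/m$.
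\end{proof}

\begin{proposition}\label{stolz}
Under the hypotheses of Lemma \ref{schwarz}, if $0<R_0<R$, then $f^{-1}(S_U(\gamma,R_0))$ is contained in a Stolz region.
\end{proposition}

\begin{proof}
Let $\sigma$ and $C$ be given by Lemma \ref{ratio}. Since $L\tanh R_0<1$, there is $M>0$ with $\tanh M=L\tanh R_0$. Let $z\in S_U(\gamma,R_0)$, put $w=f^{-1}(z)$, and choose $a\geq0$ with $k_U(z,\gamma(a))<R_0$. Parts (2) and (3) of Lemma \ref{schwarz} give
\[
\omega(w,c(a))\leq M,\qquad \omega(c(a),c(a+1))\leq L.
\]
By \eqref{eucl}, both $c(a)$ and $c(a+1)$ are then at Euclidean distance less than $e^{2(M+L)}(1-|w|)$ from $w$. Therefore
\[
|\sigma-w|\leq C|c(a+1)-c(a)|+|c(a)-w|<(2C+1)\,e^{2(M+L)}(1-|w|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w_n=f^{-1}(z_n)$. Since $\{z_n\}$ has no accumulation point in $\Delta$, we have $|w_n|\to1$.

(b)$\Rightarrow$(a). By Proposition \ref{stolz}, there are $\sigma\in\partial\D$ and $K>1$ such that $|\sigma-w_n|<K(1-|w_n|)$ for all large $n$. In particular $w_n\to\sigma$, and the convergence is non-tangential.

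(a)$\Rightarrow$(b). Take $U=\Delta$ and $\gamma(t)=f(\sigma\tanh t)$, and write $r_n=|w_n|$. For some $K>1$ and all large $n$ we have $|\sigma-w_n|<K(1-r_n)$, hence $|w_n-r_n\sigma|<(K+1)(1-r_n)$. By \eqref{sinh},
\[
k_U(z_n,f(r_n\sigma))=\omega(w_n,r_n\sigma)\leq\sinh\omega(w_n,r_n\sigma)=\frac{|w_n-r_n\sigma|}{1-r_n^2}<K+1.
\]
Since $f(r_n\sigma)$ lies on $\gamma$, condition (b) holds with $R_0=K+1$ and $R=K+2$.
\end{proof}

\section{Trajectories of semigroups}\label{traj}

Let $(\phi_t)$ be a non-elliptic continuous semigroup of holomorphic self-maps of $\D$. We recall from the standard theory (see \cite{Abate}) that all trajectories $t\mapsto\phi_t(z)$ converge to one point $\tau\in\partial\D$, the {\sl Denjoy--Wolff point}, and that there is a univalent $h:\D\to\C$, the {\sl Koenigs function}, with $h\circ\phi_t=h+it$. The following is \cite[Proposition 4.13]{BCDG}, which contains \cite[Corollary 1.2]{BCDG}. As there, we compare $h(\D)$ with a slit plane.

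\begin{corollary}
Let $V=\{\zeta\in\C:\Im\zeta>\kappa|\Re\zeta|\}$, where $\kappa>0$. If $q+V\subset h(\D)$ for some $q\in\C$, then every trajectory of $(\phi_t)$ converges to $\tau$ non-tangentially.
\end{corollary}

\begin{proof}
After adding a constant to $h$, we may assume that $0\notin\Delta:=h(\D)$. Since $\Delta+it\subset\Delta$ for $t\geq0$, we have $\Delta\subseteq U:=\C\setminus\{-it:t\geq0\}$. The map $\zeta\mapsto\sqrt{-i\zeta}$ sends $U$ onto the right half-plane, so $i[s_0,+\infty)$ is a geodesic ray of $U$ for every $s_0>0$. Let $D_r$ be the hyperbolic disc of $U$ with center $i$ and radius $r$. Dilations are automorphisms of $U$, so the disc with center $is$ and radius $r$ is $sD_r$.

Fix $R>0$ such that $D_R$ is relatively compact in $V$. There is $s_0>0$ such that $D_R-q/s\subset V$, that is, $sD_R\subset q+V$, for all $s\geq s_0$. Hence the ray $\gamma$ with image $i[s_0,+\infty)$ satisfies $S_U(\gamma,R)\subset\Delta$. For $z\in\D$ we have $(h(z)+it)/t\to i$, so $h(z)+it\in tD_{R/2}\subset S_U(\gamma,R/2)$ for large $t$. By Proposition \ref{stolz}, $\phi_t(z)$ eventually lies in a Stolz region, whose vertex must be $\tau$.
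\end{proof}

The {\sl slope} of a trajectory is the cluster set of $\Arg(1-\overline\tau\phi_t(z))$ as $t\to+\infty$. In \cite[Proposition 1.3]{BCDG} it is shown, by estimating geodesics in a domain with infinitely many slits, that non-tangential trajectories can oscillate. See \cite{Bet,K} for constructions by harmonic measure. An explicit example can be obtained from the power $w^i$, a device which goes back to Wolff \cite{W} in the case of discrete iteration.

\begin{proposition}
There is a parabolic semigroup in $\D$ of zero hyperbolic step all of whose trajectories have the same slope $[a,b]$, with $-\pi/6\leq a<b\leq\pi/6$.
\end{proposition}

\begin{proof}
On $\Ha=\{w\in\C:\Re w>0\}$ let $H(w)=w+\frac1{20}w^{1+i}$, with the principal branch. Since $|w^i|<e^{\pi/2}<5$, we have $|H'-1|<1/2$. Hence the vector field $v=1/H'$ satisfies
\[
|v|<2,\qquad \Re v>1/2,\qquad |\Arg v|<\pi/6.
\]
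Its flow $(\psi_t)$ is therefore defined for all $t\geq0$ and is a semigroup in $\Ha$, with $\Re\psi_t(w)\geq t/2$, $|\psi_t(w)-w|\leq2t$ and $|\Arg(\psi_t(w)-w)|\leq\pi/6$ for $t>0$. The first two bounds show that the Denjoy--Wolff point is $\infty$, that the angular derivative there is $1$, and that $k_\Ha(\psi_t(w),\psi_{t+1}(w))\to0$. So the semigroup is parabolic of zero hyperbolic step.

Fix $w\in\Ha$ and write $\psi_t(w)=r(t)e^{i\theta(t)}$ with $|\theta(t)|<\pi/2$. The cluster set $I$ of $\theta(t)$ as $t\to+\infty$ is a compact interval in $[-\pi/6,\pi/6]$. Taking imaginary parts in $H(\psi_t(w))=H(w)+t$, we get
\[
\sin\theta+\tfrac1{20}e^{-\theta}\sin(\theta+\log r)=\frac{\Im H(w)}{r}\longrightarrow0.
\]
If $\theta(t)$ had a limit, so would $\sin(\theta+\log r)$. This is impossible, because $\theta+\log r$ is continuous in $t$ and tends to $+\infty$. So $I$ is not a point. Moreover, $|H(u)-H(u')|\geq|u-u'|/2$ on $\Ha$, so any two trajectories stay at bounded Euclidean distance and $I$ does not depend on $w$.

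Finally, let $(\phi_t)$ be the semigroup in $\D$ conjugate to $(\psi_t)$ by $w=(1+z)/(1-z)$. Then $\tau=1$ and $1-\phi_t(z)=2/(1+\psi_t(w))$, so every trajectory has slope $-I$.
\end{proof}

\end{document}
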